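\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\corank}{corank}

\title[Non-reduced components from double covers]{Non-reduced components of the Hilbert scheme of curves from double covers: the exact range and the multiplicities}
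\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14H10}
\keywords{Hilbert scheme of curves, double covering, Gaussian maps}

\begin{document}

\begin{abstract}
We consider double covers of genus $g$ of a general curve of genus $\gamma$, embedded in $\PP^r$ by a subseries of the ramification divisor minus a point. Choi, Iliev and Kim proved that the linearly normal ones fill a non-reduced component of the Hilbert scheme if $\gamma\geq 7$ and $g\geq 6\gamma+5$. We show that these curves, linearly normal or not, fill a component if and only if $r\gamma\geq 2g-3$, apart from exactly three triples $(\gamma,g,r)$. The component has multiplicity two, except for $(\gamma,g,r)=(6,26,9)$, where it has multiplicity three. We also prove that any component is non-reduced if the residual series of its general curve has positive dimension and a base point.
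\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Let $\cI_{d,g,r}$ be the open subscheme of the Hilbert scheme of $\PP^r$ that parametrizes smooth, irreducible, non-degenerate curves of degree $d$ and genus $g$. Each of its components has dimension at least
\[
\lambda_{d,g,r}:=(r+1)d-(r-3)(g-1).
\]
The \emph{multiplicity} of a component is the length of the local ring of $\cI_{d,g,r}$ at its generic point. The component is \emph{non-reduced} if this length exceeds one.

Fix integers
\begin{equation}\label{range}
\gamma\geq 0,\qquad g\geq 3\gamma+3,\qquad 3\leq r\leq g-3\gamma+1,\qquad d:=2g-4\gamma+1.
\end{equation}
Let $\varphi:X\to Y$ be a general double cover of genus $g$ of a general curve of genus $\gamma$, let $R_\varphi$ be its ramification divisor, and let $x\in X$ be a general point. The series $|R_\varphi-x|$ is very ample, of degree $d$ and dimension $g-3\gamma+1$. We write
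\[
\cD_{\gamma,g,r}\subset \cI_{d,g,r}
\]
for the closure of the family of curves embedded by general $r$-dimensional subseries of such series. These curves lie on cones over $Y$ and pass through the vertex. Choi, Iliev and Kim introduced the families in \cite[Theorem 4.4]{CIK17}, where they showed that some of them are components. For complete series they later proved the following.

\begin{theoremA}[{\cite[Theorem B]{CIK22}}]
If $\gamma\geq 7$, $g\geq 6\gamma+5$ and $r=g-3\gamma+1$, then $\cD_{\gamma,g,r}$ is a non-reduced component of $\cI_{d,g,r}$. At its general point, the tangent space to $\cI_{d,g,r}$ has dimension $\dim\cD_{\gamma,g,r}+1$.
\end{theoremA}

Our main result decides for every triple in \eqref{range} whether the family is a component, and gives the multiplicity when it is.

\begin{theoremB}
Assume \eqref{range}. Then $\cD:=\cD_{\gamma,g,r}$ is an irreducible component of $\cI_{d,g,r}$ if and only if
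\[
r\gamma\geq 2g-3\quad\mbox{and}\quad(\gamma,g,r)\notin\{(4,21,10),\,(4,22,11),\,(6,25,8)\}.
\]
In that case $\cD$ is non-reduced, and for a general $[X]\in\cD$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\dim\cD=\lambda_{d,g,r}+r\gamma-2g+3$;
\item if $(\gamma,g,r)\neq(6,26,9)$, then $\cD$ has multiplicity $2$ and $\dim T_{[X]}\cI_{d,g,r}=\dim\cD+1$;
\item if $(\gamma,g,r)=(6,26,9)$, then $\cD$ has multiplicity $3$ and $\dim T_{[X]}\cI_{d,g,r}=\dim\cD+2$.
\end{enumerate}
\end{theoremB}

In particular, in the linearly normal case of Theorem A the family is a component exactly when $\gamma\geq3$ and $g\geq g_0(\gamma)$, where
\[
\begin{array}{c|ccccccc}
\gamma&3&4&5&6&7&8&\geq 9\\ \hline
g_0(\gamma)&21&23&23&26&28&31&3\gamma+6 .
\end{array}
\]
Thus there are infinitely many such components in $\PP^7$, whereas those of Theorem A require $r\geq 3\gamma+6\geq 27$.

The non-reducedness comes from the base point $x$ of the residual series $|\varphi^*K_Y+x|$. The next theorem shows this in general, with no reference to covers or cones.

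\begin{theoremC}
Let $d$, $g$ and $r\geq3$ be arbitrary, let $\cD$ be any irreducible component of $\cI_{d,g,r}$, and let $[X]\in\cD$ be general. Suppose that $h^1(\cO_X(1))\geq2$, and let $b$ be the degree of the base divisor of $|K_X(-1)|$. Then
\[
\dim T_{[X]}\cI_{d,g,r}\geq\dim\cD+b.
\]
In particular, $\cD$ is non-reduced if $b>0$.
\end{theoremC}

The first non-reduced component was found by Mumford \cite{Mum62} in $\cI_{14,24,3}$. Nasu \cite{Nas06} and Mukai and Nasu \cite{MN09} studied it and its generalizations by computing second-order obstructions; see \cite{Nas26} for a recent example in $\PP^5$. Non-reduced components of curves on cones go back to Ciliberto, Lopez and Miranda \cite{CLM96}. Theorem A has analogues for covers of degree $m\geq3$ on cones over curves of genus $\gamma\geq 3$ and degree at least $4\gamma+5$, see \cite{CIK23,CIK25}. We do not treat those families here.

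The hypotheses of Theorem A are needed for Castelnuovo's bound, a gonality estimate and a surjectivity theorem for Gaussian maps. We replace the first two by the calculation of an obstruction, which turns out to be a second Gaussian map. The use of the first Gaussian map to compute tangent spaces of this kind is taken from \cite{CLM96,CIK21}. We control it by the interpolation theorem of Larson and Vogt \cite{LV23}, which for canonical curves was preceded by work of Stevens \cite{Ste89}.

Section \ref{Sec2} contains the proof of Theorem C and a criterion for computing multiplicities. In Section \ref{Sec3} we study the two Gaussian maps and prove Theorem B. In Section \ref{Sec4} we show that Theorem C is sharp for every $b$.

We work over $\CC$. Curves are smooth, integral and projective unless stated otherwise. Closed subsets such as $\cD$ carry their reduced structure. We write $N_X$ for the normal bundle of $X\subset\PP^r$, so that $T_{[X]}\cI_{d,g,r}=H^0(N_X)$. For a line bundle $A$ we write $J^1(A)$ for its bundle of $1$-jets, and $j^1(a)$ for the jet of a section $a$. Primes on sections denote derivatives in a local coordinate and trivialization.

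\section{Motivation and preliminary results}\label{Sec2}

Suppose that a linear series is given near a base point by a vector of functions $z\,\bar a(z)$. The expansion
\begin{equation}\label{expansion}
w\,\bar a\Big(w+\frac tw\Big)=w\,\bar a(w)+t\,\bar a'(w)+\frac{t^2}{2w}\,\bar a''(w)+\cdots
\end{equation}
is holomorphic to first order in $t$, and in general not to second order. So regluing the curve by $z=w+t/w$, which is a Schiffer variation, should give an obstructed first-order deformation of the series. In this section we make this precise.

We recall the local equations of the Hilbert scheme given by Brill--Noether theory on a moving curve; see \cite[Chapter XXI]{ACG}. Let $[X]\in\cI_{d,g,r}$ with $g\geq2$. Put $H=\cO_X(1)$ and $A=K_X\otimes H^{-1}$, and let $V\subset H^0(H)$ be the space of linear forms. The pairs $(X,H)$ and $(X,A)$ have the same universal deformation space $\cP$, a smooth germ of dimension $4g-3$ with cotangent space $H^0(J^1(A)\otimes H)$. The cohomology of the universal deformation of $A$ is computed, compatibly with base change, by a map
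\[
M:H^0(A)\otimes\cO_\cP\to H^0(H)^\vee\otimes\cO_\cP
\]
that vanishes at the origin. Its transpose does the same for $H$. We regard $M$ as assigning a function $M(\sigma)$ on $\cP$ to each $\sigma\in H^0(A)\otimes H^0(H)$. Up to sign, the differential of $M(\sigma)$ at the origin is $\mu(\sigma)$, where
\[
\mu:H^0(A)\otimes H^0(H)\to H^0(J^1(A)\otimes H),\qquad a\otimes s\mapsto j^1(a)\otimes s.
\]

Choose a complement $V^c$ of $V$ in $H^0(H)$. The germ of $\cI_{d,g,r}$ at $[X]$ is the subscheme of the germ of $\cP\times\Hom(V,V^c)\times\PGL_{r+1}$ defined by the functions
\[
F_\sigma:=M\big(\sigma+(1\otimes\theta)\sigma\big),\qquad\sigma\in H^0(A)\otimes V,
\]
where $\theta$ is the variable in $\Hom(V,V^c)$. The ambient dimension exceeds $\dim (H^0(A)\otimes V)$ by $\lambda_{d,g,r}$. Hence, if $\mu_V$ is the restriction of $\mu$ to $H^0(A)\otimes V$,
\begin{equation}\label{tangent}
h^0(N_X)=\lambda_{d,g,r}+\dim\ker\mu_V.
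\end{equation}
The subscheme $\cW:=\{M=0\}\subset\cP$ parametrizes the deformations to which all sections of $A$ extend. We embed it in $\cI_{d,g,r}$ as $\cW\times\{0\}\times\{1\}$. If $X$ is linearly normal, then $\cI_{d,g,r}$ is locally $\cW\times\PGL_{r+1}$.

\begin{proof}[Proof of Theorem C]
Near its general point $[X]$, the variety $\cD$ is smooth, $h^0(A)$ is constant on it, and the relative base scheme of $|A|$ is flat over it. So along every tangent vector to $\cD$ all sections of $A$ extend, and their base scheme is flat over $\CC[t]/(t^2)$.

Let $x$ be a base point of multiplicity $k$. As $h^0(A)\geq2$, we can choose a coordinate $z$ at $x$, a trivialization of $A$ and a basis $a_j=z^k\bar a_j(z)$ of $H^0(A)$ such that, for some $n\geq1$,
\[
\bar a_1=1,\qquad \bar a_2=z^n,\qquad \bar a_j=O(z^n)\ \mbox{ for } j>2.
\]
Let $p$ be a polynomial of degree less than $k$. Over $\CC[t]/(t^2)$, glue $X\setminus\{x\}$ to a disc with coordinate $w$ by $z=w+t\,p(w)w^{1-n-k}$. Glue $A$ to the trivial bundle on the disc by multiplying local expressions by $(w/z)^k$. On the disc $a_j$ becomes
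\[
w^k\bar a_j(w)+t\,p(w)w^{1-n}\bar a_j'(w),
\]
which is holomorphic. We have thus obtained a tangent vector to $\cW$. The first two sections are $w^k$ and $w^{k+n}+nt\,p(w)$. If $p\neq0$, the base scheme near $x$ is therefore a proper subscheme of $\{w^k=0\}$ with the same closed fiber, and it is not flat.

Doing this at all base points gives a linear map $\CC^b\to H^0(N_X)$ that sends no non-zero vector into $T_{[X]}\cD$.
\end{proof}

Let $\cD\subset\cI_{d,g,r}$ be irreducible and closed, and let $[X]\in\cD$ be general. By a \emph{slice} we mean a subscheme of the germ of $\cI_{d,g,r}$ at $[X]$ cut out by $\dim\cD$ functions that restrict to local coordinates on $\cD$. If some slice has finite length, then $\cD$ is a component. The length is then the multiplicity of $\cD$, since $\cI_{d,g,r}$ is Cohen--Macaulay at a general point of any component.

For a base point $x$ of $|A|$, fix a coordinate $z$ at $x$ and a trivialization of $A$; together they trivialize $H$. Write $a=z\bar a$ for $a\in H^0(A)$, and define a linear form on $H^0(A)\otimes H^0(H)$ by
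\[
\nu_x(a\otimes s):=\bar a''(0)\,s(0).
\]

\begin{prop}\label{criterion}
Let $\cD\subset\cI_{d,g,r}$ be irreducible and closed, let $[X]\in\cD$ be general, and let $x_1,\dots,x_b$ be distinct base points of $|A|$. Suppose that $h^0(N_X)=\dim\cD+b$ and that $\nu_{x_1},\dots,\nu_{x_b}$ are linearly independent on $\ker\mu_V$. Then $\cD$ is a component of multiplicity $2^b$.
\end{prop}

\begin{proof}
Reglue $(X,A)$ at each $x_i$ by $z=w+t_i/w$, with the factor $w/z$ for the line bundle. A section $a$ of $A$ becomes the series \eqref{expansion} with $t=t_i$. All sections therefore extend over
\[
Z:=\Spec\CC[t_1,\dots,t_b]/(t_1^2,\dots,t_b^2),
\]
which gives a morphism $Z\to\cW\subset\cI_{d,g,r}$.

Now perform the same gluing modulo $(t_1,\dots,t_b)^3$. The obstruction to extending $a$ is the class of the principal parts $t_i^2\bar a''(0)/2w$ at the points $x_i$. Its Serre pairing with $s\in H^0(H)$ is a sum of residues. So on this deformation we have, up to sign,
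\[
M(\sigma)=\tfrac12\sum_i\nu_{x_i}(\sigma)\,t_i^2 .
\]
By hypothesis there are then $\sigma_1,\dots,\sigma_b\in\ker\mu_V$ such that $F_{\sigma_i}$, which has no linear term, has a quadratic part that pulls back to $t_i^2$ on the tangent space $TZ$. These quadratic parts vanish on $T_{[X]}\cD$. Hence no non-zero vector of $TZ$ maps into $T_{[X]}\cD$. It follows that $Z$ is embedded in $\cI_{d,g,r}$ and that $H^0(N_X)=T_{[X]}\cD\oplus TZ$.

We can therefore choose a slice containing $Z$, and its tangent space is $TZ$. Because of the equations $F_{\sigma_i}$, the associated graded ring of the slice is a quotient of $\CC[t_1,\dots,t_b]/(t_1^2,\dots,t_b^2)$. The slice has length at most $2^b$, so it equals $Z$.
\end{proof}

\section{Gaussian maps and proof of Theorem B}\label{Sec3}

For double covers, the hypotheses of Proposition \ref{criterion} become statements about the base curve. We prove these first.

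\subsection{Gaussian maps on a general curve}\label{Sec31}

Let $Y\subset\PP^{\gamma-1}$ be a general canonical curve of genus $\gamma\geq3$, with canonical bundle $K$ and normal bundle $N$. For a non-special line bundle $E$ of degree $e$ and a subspace $U\subset H^0(E)$, consider
\[
\Phi_U:H^0(K)\otimes U\to H^0(J^1(K)\otimes E),\qquad\omega\otimes u\mapsto j^1(\omega)\otimes u.
\]
This map combines multiplication and the first Gaussian map. Its target has dimension $2e+4\gamma-4$. Its kernel $\cK(U)$ consists of the tensors $\sum\omega_j\otimes u_j$ with $\sum\omega_ju_j=\sum\omega_j'u_j=0$. On the kernel we have the second Gaussian map
\[
\nu:\cK(U)\to H^0(K^3\otimes E),\qquad\sum\omega_j\otimes u_j\mapsto\sum\omega_j''u_j.
\]
For $U=H^0(E)$ we write $\Phi_E$ and $\cK(E)$. Call a pair $(e,r)$ \emph{good} if, for general $E$ of degree $e$ and general $U$ of dimension $r$, the map $\Phi_U$ is surjective and $\nu\neq0$ on $\cK(U)$. The conjunction of these conditions is open, so one example $(E,U)$ suffices.

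\begin{prop}\label{good}
Suppose that $0<r\leq e-\gamma+1$ and $r\gamma\geq2e+4\gamma-3$. If $\gamma\in\{4,6\}$, suppose also that $e\geq15$. Then $(e,r)$ is good.
\end{prop}

The proof needs four lemmas. The exact sequence
\[
0\to N^\vee\otimes K\to H^0(K)\otimes\cO_Y\to J^1(K)\to0
\]
and Serre duality give
\begin{equation}\label{kercoker}
\cK(E)=H^0(N^\vee\otimes K\otimes E),\qquad\corank\Phi_E=h^0(N\otimes E^{-1}).
\end{equation}
Let $c(e)$ be the value of $h^0(N\otimes E^{-1})$ for general $E$ of degree $e$.

If $\gamma=4$, then $Y$ lies on a unique quadric $S$, which is smooth. If $\gamma=6$, then $Y$ is a quadric section of a smooth quintic del Pezzo surface $S\subset\PP^5$, see \cite{AH81}. This surface is the plane blown up at four points. It contains ten lines and its ideal is generated by quadrics. The map
\begin{equation}\label{dP}
\PGL_6\times|-2K_S|\dashrightarrow\cI_{10,6,5}
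\end{equation}
dominates the family of canonical curves. Both have dimension $50$, so the map is generically \'etale. For $\gamma\in\{4,6\}$ we write $\overline N$ for the restriction to $Y$ of the normal bundle of $S$. It is a quotient of $N$.

\begin{lemma}\label{coranks}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\gamma\neq4,6$ and $e\geq\gamma$, then $c(e)=\max\{0,\,6-(\gamma-2)(e-\gamma-5)\}$.
\item If $\gamma=6$ and $E$ is general, then $h^0(\overline N\otimes E^{-1})$ is $0$ for $e\geq13$ and at most $1$ for $e=12$.
\item If $\gamma\in\{4,6\}$ and $e\geq13$, then $c(e)=\max\{0,15-e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\neq4,6$, \cite[Theorem 1.4]{LV23} states that $N$ satisfies interpolation. In particular $H^0(N(-D))=0$ or $H^1(N(-D))=0$ for a general effective divisor $D$ of any degree. Since $N$ has rank $\gamma-2$ and $\chi(N)=(\gamma-2)(\gamma+5)+6$, we get (a).

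Let $\gamma=6$. The pencil of conics through the four points embeds $S$ as a divisor of type $(1,2)$ in the Segre threefold $\PP^1\times\PP^2\subset\PP^5$, whose normal bundle is $T_{\PP^1}\boxtimes T_{\PP^2}$. The bundles $\cO(1,0)$ and $\cO(0,1)$ have degrees $4$ and $6$ on $Y$, so $\cO(1,2)$ has degree $16$. A section of $T_{\PP^2}(-1)$ vanishing at one of the four points has two zeros on $Y$. Hence the pull-back of $T_{\PP^2}$ to $Y$ is an extension of line bundles of degrees $8$ and $10$. Altogether $\overline N$ has a filtration whose quotients are line bundles of degrees $16$, $16$ and $18$. This gives (b).

For (c), use $N=K^2\oplus K^3$ if $\gamma=4$. If $\gamma=6$, use (b) and the sequence $0\to K^2\to N\to\overline N\to0$.
\end{proof}

Under \eqref{kercoker}, the map $\nu$ is induced by a bundle map $N^\vee\to K^2$. The dual map $\iota:K^{-2}\to N$ gives the direction of the osculating plane. It vanishes at $p$ only if $h^0(\cO_Y(3p))\geq2$, and so it vanishes nowhere if $\gamma\geq4$. For $\gamma\in\{4,6\}$, differentiating the quadratic equations of $S$ twice along $Y$ shows that the composite $K^{-2}\to\overline N$ vanishes at $p$ only if the tangent line to $Y$ at $p$ lies on $S$. For $\gamma=4$ this happens at finitely many points. For $\gamma=6$ it never happens, since a general $Y$ is transverse to the ten lines.

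\begin{lemma}\label{onesection}
Let $B=N$, or let $\gamma=6$ and $B=\overline N$. Let $E_1$ be general of degree $e-1$. Suppose that $h^0(B\otimes E_1^{-1})=0$, or that $\gamma\geq4$ and $h^0(B\otimes E_1^{-1})=1$. Then $\nu\neq0$ on $H^0(B^\vee\otimes K\otimes E)$ for general $E$ of degree $e$.
\end{lemma}

\begin{proof}
Write $E=E_1(q)$ with $q$ general. By Serre duality, the values at $q$ of the sections of $B^\vee\otimes K\otimes E$ form the annihilator of the values at $q$ of the sections of $B\otimes E_1^{-1}$. If $\nu=0$, the latter values include the direction $\iota(q)$ for general $q$. This is impossible if there is no section. If there is just one, it must be a section of the subbundle $K^{-2}\otimes E_1^{-1}$, which has negative degree.
\end{proof}

This lemma does not apply when $r=7$, because $c(\gamma+5)=6$. For that case we use a degeneration.

\begin{lemma}\label{chords}
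If $E$ is general of degree $\gamma+6$, then $\nu$ is injective on $\cK(E)$.
\end{lemma}

\begin{proof}
Suppose that $0\neq\sigma=\sum\omega_j\otimes u_j\in\cK(E)$ and $\nu(\sigma)=0$. Differentiating the three relations satisfied by $\sigma$ gives
\begin{equation}\label{three}
\sum\omega_ju_j=\sum\omega_ju_j'=\sum\omega_ju_j''=0.
\end{equation}
Embed $Y$ in $\PP^6$ by $|E|$. The first two equations say that $\sigma$ is a section of $N^\vee_{Y/\PP^6}(1)\otimes K$.

Let $Y_0\subset\PP^6$ be the union of a rational normal curve $\Gamma$ and general chords $\ell_j=\overline{p_jq_j}$, $1\leq j\leq\gamma$. This nodal curve has degree $\gamma+6$ and genus $\gamma$, and $H^1(\cO_{Y_0}(1))=0$. It is therefore smoothable \cite{HH85}, and it lies in the closure of the irreducible family of smooth non-special curves. Specialize $Y$ to $Y_0$ in a one-parameter family. The relative conormal sheaf is locally free, so after rescaling $\sigma$ has a non-zero limit
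\[
\sigma_0\in H^0(N^\vee_{Y_0/\PP^6}(1)\otimes\omega_{Y_0})\subset H^0(\omega_{Y_0})\otimes H^0(\cO_{\PP^6}(1)).
\]
The limit satisfies \eqref{three} at the smooth points of $Y_0$.

Let $z$ be an affine coordinate on $\Gamma$ and put $Q_j=(z-p_j)(z-q_j)$. There is a basis $\omega_j$ of $H^0(\omega_{Y_0})$ with $\omega_j=dz/Q_j$ on $\Gamma$ and $\omega_j=0$ on $\ell_i$ for $i\neq j$. Write $\sigma_0=\sum\omega_j\otimes u_j$, and view the linear forms $u_j$ as polynomials in $z$ of degree at most $6$. Taking residues in \eqref{three} on $\Gamma$ shows that $u_j$ vanishes to order three at $p_j$ and at $q_j$. Hence $u_j=c_jQ_j^3$ with $c_j\in\CC$.

We claim that, for every $i$,
\begin{equation}\label{nodes}
\sum_{j\neq i}c_j\,\frac{Q_j(q_i)^3}{Q_j(p_i)}=0.
\end{equation}
Choose affine coordinates $\xi,\eta,\zeta_1,\dots,\zeta_4$ centered at $p_i$ such that $\Gamma$ is tangent to the $\xi$-axis, $\ell_i$ is the $\eta$-axis, and $q_i$ is at infinity. Locally $\Gamma$ is given by $\eta=f_0(\xi)$ and $\zeta_k=f_k(\xi)$, where $f_0,\dots,f_4$ are $O(\xi^2)$. The ideal of $Y_0$ is generated by $\xi(\eta-f_0)$ and the $\zeta_k-f_k$. So, if $\omega$ is a local generator of $\omega_{Y_0}$, there are functions $h,h_k$ on $Y_0$, regular at $p_i$, such that
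\[
\sum_j du_j\otimes\omega_j=\Big(h\,d\big(\xi(\eta-f_0)\big)+\sum_kh_k\,d(\zeta_k-f_k)\Big)\otimes\omega
\]
in $\Omega_{\PP^6}\otimes\omega_{Y_0}$. On $\ell_i$ the left side is $du_i\otimes\omega_i$. It has no $d\xi$ term, since $u_i$ vanishes on the $\xi$-axis. The coefficient of $d\xi$ on the right is $h\eta\,\omega$. Thus $h=0$ on $\ell_i$, and in particular $h(p_i)=0$. On $\Gamma$ the coefficient of $d\eta$ on the right is $h\xi\,\omega$. This vanishes at $p_i$, because $\omega$ has a simple pole there. The coefficient on the left is a non-zero constant times $\sum_ju_j(q_i)\,\omega_j$. This proves \eqref{nodes}.

It remains to see that the matrix of the system \eqref{nodes} is invertible for general $p_j,q_j$. Take indices modulo $\gamma$. Multiply the $i$-th row by $p_i-q_{i+1}$, and then set $p_i=q_{i+1}$ for all $i$, keeping the $q_j$ distinct. Since $\gamma\geq3$, the entries in positions $(i,i+1)$ become non-zero and all others become zero. So the determinant does not vanish identically. Hence all $c_j$ are zero, which contradicts $\sigma_0\neq0$.
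\end{proof}

For $v\in U^\vee$ and $\sigma=\sum\omega_j\otimes u_j$, put $v(\sigma)=\sum v(u_j)\,\omega_j\in H^0(K)$.

\begin{lemma}\label{induction}
If $(e,r)$ is good and $r\gamma\geq2(e+1)+4\gamma-3$, then $(e+1,r)$ is good.
\end{lemma}

\begin{proof}
Take a general $(E,U)$ of type $(e,r)$. Then $\dim\cK(U)\geq3$. Choose a hyperplane $\cK_0\subset\cK(U)$ containing $\ker\nu$, and independent elements $\sigma_1,\sigma_2\in\cK_0$. The tensor $\sigma_1$ has rank at least two, since a product of non-zero sections is non-zero.

Suppose that $v(\sigma_1)$ and $v(\sigma_2)$ were proportional for all $v$. Their ratio would be a homogeneous function of degree zero on $U^\vee$, regular outside a subspace of codimension at least two. It would be constant, contrary to the choice of $\sigma_1,\sigma_2$. So we can choose $v$ for which the two forms are independent, and a point $p\in Y$ where their Wronskian does not vanish. The map
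\[
\rho:H^0(K)\otimes U\to J^1(K)|_p\cong\CC^2,\qquad\sigma\mapsto j^1(v(\sigma))(p),
\]
is then surjective on $\cK_0$. Consequently $\cK(U)\cap\ker\rho$ is not contained in $\cK_0$, and $\nu$ is non-zero on it.

Choose $u_0\in H^0(E(p))$ not vanishing at $p$, and put
\[
U_t=\{u+t\,v(u)u_0\mid u\in U\}\subset H^0(E(p)).
\]
Identifying $U_t$ with $U$, we have $\Phi_{U_t}(\sigma)=\Phi_U(\sigma)+t\,j^1(v(\sigma))\otimes u_0$. Split the target as $H^0(J^1(K)\otimes E)\oplus J^1(K)|_p$. The second component of $\Phi_{U_t}$ is $t\rho$. Dividing it by $t$ changes neither the rank nor the kernel for $t\neq0$, and gives a family of maps with limit $(\Phi_U,\rho)$ at $t=0$. The limit is surjective and $\nu$ is non-zero on its kernel. The same therefore holds for general $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
By Lemma \ref{induction} it is enough to treat, for each $r$, the least admissible $e$.

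Suppose first that this is $e=\gamma+r-1$, so that $U=H^0(E)$. The numerical hypothesis reads $(\gamma-2)(r-6)\geq7$. Lemma \ref{coranks} gives $c(e)=0$, so $\Phi_E$ is surjective, and its kernel is non-zero. If $r=7$, apply Lemma \ref{chords}. If $r\geq8$, then Lemma \ref{coranks} gives $c(e-1)\leq1$, and $c(e-1)=0$ when $\gamma=3$. So Lemma \ref{onesection} applies.

The remaining cases are $(\gamma,e,r)=(4,15,11)$ and $(6,15,9)$. In both, $\Phi_E$ is surjective and $U$ is a hyperplane $\ker v\subset H^0(E)$. It suffices to find $v$ such that the contraction $v:\cK(E)\to H^0(K)$ is surjective and $\nu$ is non-zero on its kernel. We take for $v$ the sum of the evaluations at general points $p_1,\dots,p_k$, in some trivializations of $E$. We use only sections $\sigma$ of the subbundle $\overline N^\vee\otimes K\otimes E$. For these $v(\sigma)=\sum\sigma(p_i)$, and the fiber of the subbundle at $p_i$ is the space of linear forms vanishing on the tangent plane to $S$ at $p_i$.

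For $\gamma=4$ take $k=4$. The subbundle is $K^{-1}\otimes E$, which has six sections, so the four values $\sigma(p_i)$ can be prescribed. The four tangent planes to the smooth quadric are independent, so the contraction is surjective. A non-zero section vanishing at all $p_i$ has $\nu(\sigma)\neq0$, because $K^{-2}\to\overline N$ is a non-zero map of line bundles.

For $\gamma=6$ take $k=2$. By Lemma \ref{coranks}(b) and Serre duality, $\overline N^\vee\otimes K\otimes E(-p_1-p_2)$ has no $H^1$, so the two values can be prescribed. A plane cubic singular at $p_1$ and $p_2$ is the union of the line $\overline{p_1p_2}$ and a conic through $p_1$ and $p_2$. For general $p_1,p_2\in Y$ no such cubic contains the four blown-up points. So no hyperplane contains both tangent planes, and the contraction is surjective. Finally, Lemmas \ref{coranks}(b) and \ref{onesection}, applied to $E(-p_1-p_2)$, give a section $\sigma$ vanishing at $p_1$ and $p_2$ with $\nu(\sigma)\neq0$.
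\end{proof}

\subsection{Proof of Theorem B}\label{Sec32}

We assume \eqref{range} and put $e:=g-2\gamma\geq\gamma+3$. In Step I we construct the family and find its dimension. In Step II we compute the tangent space and the obstruction, which proves the theorem for all but four triples. Steps III and IV deal with these four.

\subsection*{Step I: The family and its dimension}

A double cover $\varphi:X\to Y$ is given by a line bundle $L$ of degree $e+1$ on $Y$ and a reduced divisor in $|L^2|$. We have $\varphi_*\cO_X=\cO_Y\oplus L^{-1}$ and $\cO_X(R_\varphi)=\varphi^*L$. Take these data and $x\in X$ general. Put $q=\varphi(x)$, $\varphi^*q=x+\bar x$ and $E=L(-q)$. Then $E$ is a general line bundle of degree $e$, so it is non-special and very ample. With $K=K_Y$,
\[
H:=\cO_X(R_\varphi-x)=(\varphi^*E)(\bar x),\qquad A:=K_X\otimes H^{-1}=(\varphi^*K)(x).
\]

If $G$ is an effective divisor on $X$ containing no fiber of $\varphi$, then $\cO_Y$ is a subbundle of $\varphi_*\cO_X(G)$. Comparing determinants gives
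\begin{equation}\label{push}
0\to\cO_Y\to\varphi_*\cO_X(G)\to L^{-1}(\varphi_*G)\to0.
\end{equation}
Let $G=x+y_1+y_2$ with $y_1,y_2\in X$ arbitrary. The bundle $K\otimes L^{-1}(\varphi_*G)=K\otimes E^{-1}(\varphi(y_1)+\varphi(y_2))$ has no sections. So \eqref{push} gives $h^0(A(y_1+y_2))=\gamma$ if $G$ contains no fiber. If $G=\varphi^*p+y$, the sequence \eqref{push} for $y$, twisted by $K(p)$, gives the same result. Hence $H^0(A)=H^0(K)$, the point $x$ is a base point of $|A|$, and $H$ is very ample with $h^0(H)=g-3\gamma+2$.

The sections of $H$ vanishing at $\bar x$ form the hyperplane $H^0(E)\subset H^0(H)$. For a general $V\subset H^0(H)$ of dimension $r+1$, the space $U:=V\cap H^0(E)$ has dimension $r$, and the quadruple $(Y,E,U,q)$ is general. The curve $X\subset\PP^r$ lies on the cone with vertex $\bar x$ over the image of $Y$ under $|U|$.

The pointed covers form an irreducible family of dimension $(3\gamma-3)+(2e+2)+1=2g-\gamma$. For $\gamma\geq3$ the series $|A|$ determines $\varphi$ and $x$. Adding the choice of $V$ and of a projective frame, we get
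\begin{equation}\label{dimension}
\dim\cD=2g-\gamma-1+(r+1)(g-3\gamma+2)=\lambda_{d,g,r}+r\gamma-2g+3.
\end{equation}
For $\gamma\leq2$ this number is still an upper bound. So $\cD$ is not a component if $r\gamma<2g-3$. From now on we assume that $r\gamma\geq2g-3$. By \eqref{range} this forces $\gamma\geq3$, and \eqref{dimension} proves (i).

\subsection*{Step II: The tangent space and the obstruction}

Choose $\tau\in V\setminus U$ and a basis $\omega_j$ of $H^0(K)=H^0(A)$. Let
\[
\sigma=\sum\omega_j\otimes(u_j+c_j\tau)\in\ker\mu_V,\qquad u_j\in U,\ c_j\in\CC.
\]
Then $\sum\omega_ju_j+\tau\sum c_j\omega_j=0$. As a rational section of $\varphi^*E$, the section $\tau$ has a pole at $\bar x$ and none at $x$, so it is not a pull-back from $Y$. Hence all $c_j$ vanish. For tensors in $H^0(K)\otimes U$, the conditions $\mu(\sigma)=0$ and $\Phi_U(\sigma)=0$ agree at the generic point. Therefore
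\begin{equation}\label{kernel}
\ker\mu_V=\cK(U).
\end{equation}
The target of $\Phi_U$ has dimension $2g-4$, so \eqref{tangent} and \eqref{dimension} give
\begin{equation}\label{excess}
h^0(N_X)=\dim\cD+1+\corank\Phi_U.
\end{equation}
As $\varphi$ is \'etale at $x$, the form $\nu_x$ on $\cK(U)$ is a non-zero multiple of $\sigma\mapsto\nu(\sigma)(q)$.

Suppose that $(e,r)$ is good. Then $h^0(N_X)=\dim\cD+1$, and $\nu_x\neq0$ on $\ker\mu_V$ because $q$ is general. By Proposition \ref{criterion}, $\cD$ is a component of multiplicity two.

By Proposition \ref{good}, this leaves only the cases $\gamma\in\{4,6\}$ and $e\leq14$. The inequalities $r\gamma\geq2g-3$ and $r\leq g-3\gamma+1$ then have exactly four solutions:
\[
(\gamma,g,r)=(4,21,10),\quad(4,22,11),\quad(6,25,8),\quad(6,26,9).
\]
In each of them $X$ is linearly normal, so $\cI_{d,g,r}$ is locally $\cW\times\PGL_{r+1}$.

\subsection*{Step III: The three families that are not components}

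For the first three triples it suffices to show that $\dim\cW>2g-\gamma$. In each case $g+19>2g-\gamma$, and we prove that $\dim\cW\geq g+19$.

Let $\gamma=4$. The rulings of $S$ pull back to two pencils of degree $6$ on $X$. Add $x$ to the first as a base point. By the determinantal description of linear series, the space of deformations of $X$ together with this $g^1_7$ and this $g^1_6$ has dimension at least
\[
3g-3+(12-g)+(10-g)=g+19.
\]
The four products of sections of the two pencils form a basis of $H^0(A)$, and they stay independent nearby. So the tensor product maps this space to $\cW$. Any two pencils on $X$ whose products span $H^0(A)$ give a quadric containing $Y$. This quadric is $S$, so the moving parts of the pencils come from its rulings and the only base point is $x$. Thus our point is isolated in its fiber, and $\dim\cW\geq g+19$.

Let $\gamma=6$ and $g=25$, and let $f:X\to S$ be induced by $\varphi$. The space of deformations of $(X,f,x)$ has dimension at least
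\[
3g-3+\chi(f^*T_S)+1=3g-3+(22-2g)+1=g+20.
\]
Here the extra parameter is needed, since $g+19=44=2g-\gamma$ and the inequality in the first paragraph of this step is strict only for $\gamma=4$. Sending $(X,f,x)$ to $(X,(f^*\cO_S(1))(x))$ maps this space to $\cW$. A nearby point in the fiber over $(X,A)$ has the same $x$, and its map is $h\circ f$ for some $h\in\PGL_6$ with $h(Y)\subset S$. There are finitely many such $h$, as \eqref{dP} is generically finite. Hence $\dim\cW\geq45>2g-\gamma$.

\subsection*{Step IV: The component of multiplicity three}

Let $(\gamma,g,r)=(6,26,9)$, so that $e=14$. By \eqref{dimension}, \eqref{excess} and Lemma \ref{coranks}(c),
\[
\dim\cD=145,\qquad h^0(N_X)=147.
\]
Near $x$, write a basis of $H^0(A)$ as a vector $z\bar a(z)$, where $\bar a(0)\in\CC^6$ represents $q\in\PP^5$. On a first-order deformation of $X\subset\PP^9$ the basis extends to $z\bar a+t\beta$. The class of $\beta(0)$ modulo $\bar a(0)$ does not depend on how the basis, the coordinate and the trivialization are extended. This defines a linear map
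\[
\beta_0:H^0(N_X)\to\CC^6/\CC\,\bar a(0)\cong T_q\PP^5.
\]

We claim that $\ker\beta_0=T_{[X]}\cD$. We have $\beta_0=0$ exactly when the extended sections are all divisible by some $z+ct$, that is, when the base point persists. This holds along $\cD$. Conversely, such a deformation of $(X,A)$ is given by a motion of $x$ and a deformation of $(X,\varphi^*K)$ preserving all six sections. The map $\mu$ for $\varphi^*K$ has source $H^0(K)\otimes H^0(\varphi^*L)$, of dimension $66$. As in \eqref{kernel}, its kernel is $\cK(L)$, which has dimension $10$ since $c(15)=0$. So these deformations of $(X,\varphi^*K)$ form a space of dimension $(4g-3)-56=45$. Therefore $\dim\ker\beta_0\leq45+1+\dim\PGL_{10}=145$, which proves the claim.

Let $(\Lambda,\fm)$ be the local ring of a slice modulo the cube of its maximal ideal. Its tangent space has dimension two, and $\beta_0$ is injective on it. We show that $\fm^2=0$.

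Over $\Lambda$ the basis of $H^0(A)$ extends to a vector $\tilde a$ of sections. Near $x$ we write $\tilde a=z\bar a+\beta$, where now $\beta$ has coefficients in $\fm$. Away from $x$, the vector $\tilde a$ defines a deformation of the map $X\to Y\subset S\subset\PP^5$. Pulling back the equations of $S$ modulo $\fm^2$ gives a section $\delta_1$ of $\varphi^*\overline N\otimes\fm/\fm^2$ over $X\setminus\{x\}$. We may assume $\bar a_1(0)\neq0$. The value of $\delta_1$ on a quadric $Q$ containing $S$, dehomogenized by the first coordinate, is
\begin{equation}\label{pole}
Q(\tilde a)\big/\big(z^2\bar a_1^2\big).
\end{equation}
So $\delta_1$ has a pole of order at most two at $x$.

The bundle $L(-2q)=E(-q)$ is general of degree $13$. By \eqref{push} and Lemma \ref{coranks}(b),
\begin{equation}\label{nopole}
H^0\big(X,(\varphi^*\overline N)(2x)\big)=H^0(Y,\overline N).
\end{equation}
Every section of $\overline N$ lifts to $N$, because $H^1(K^2)=0$. Since \eqref{dP} is \'etale over $[Y]$, every section of $\overline N$ is then induced by a vector field on $\PP^5$. So, after multiplying $\tilde a$ by a matrix congruent to the identity modulo $\fm$, we may assume that $\delta_1=0$. This does not change $\beta(0)$ modulo $\fm^2$.

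Now $Q(\tilde a)\equiv0$ modulo $\fm^2$ for every quadric $Q$ containing $S$. In terms of the associated bilinear form, this says that $Q(\bar a,\beta)\equiv0$. Thus $\beta_0$ maps the tangent space of the slice into $T_qS$, and hence isomorphically onto it. Moreover, the equations of $S$ now pull back to a section $\delta_2$ of $\varphi^*\overline N\otimes\fm^2$ over $X\setminus\{x\}$, again given by \eqref{pole}. By \eqref{nopole} it has no pole at $x$. Setting $z=0$ in the numerator gives
\[
Q(\beta(0))=0\quad\mbox{in }\fm^2,\qquad\mbox{for every quadric } Q\supset S.
\]

The restrictions of these quadrics to the tangent plane at $q$ give the second fundamental form $\overline N^\vee_q\to\operatorname{Sym}^2(T_qS)^\vee$. Its kernel consists of the hyperplane sections of $S$ with a triple point at $q$. There are none, since no three lines through the general point $q\in Y$ contain the four blown-up points. Both spaces have dimension three, so every quadratic form on $T_qS$ occurs. It follows that $\fm^2=0$.

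By Nakayama's lemma the slice is $\Spec\CC[t_1,t_2]/(t_1,t_2)^2$. So $\cD$ is a component of multiplicity three. This proves (iii), and with it Theorem B. \qed

\section{Remarks on the relation between Theorem B and Theorem C}\label{Sec4}

The components in Theorem B(ii) attain the bound of Theorem C with $b=1$, and the one in Theorem B(iii) shows that the inequality can be strict. The same double covers do not give larger $b$: the series $|R_\varphi-x_1-x_2|$ does not separate the points conjugate to $x_1$ and $x_2$. Tetragonal curves do. Components obtained from series residual to a multiple of a gonal pencil are well known, see for instance \cite{Kee94}. We add base points to that multiple.

\begin{prop}
Let $b\geq1$ and $g\geq2b+12$. Then $\cI_{2g-10-b,\,g,\,g-7-b}$ has a component $\cD$ of multiplicity $2^b$ such that, for a general $[X]\in\cD$, the series $|K_X(-1)|$ has dimension two and exactly $b$ base points, and $h^0(N_X)=\dim\cD+b$.
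\end{prop}

\begin{proof}
Let $\pi:X\to\PP^1$ be a general tetragonal curve, $F=\pi^*\cO(1)$, and $D=x_1+\dots+x_b$ a general divisor. Put $A=F^2(D)$ and $H=K_X\otimes A^{-1}$. By \cite{Bal89}, $h^0(F^k)=k+1$ for $0\leq k\leq g/3$. So $h^0(K_X\otimes F^{-4})=g-12\geq2b$. General double points impose independent conditions on a linear series on a curve, so
\begin{equation}\label{double}
h^0(K_X\otimes F^{-4}(-2D))=g-12-2b,\qquad h^0(F^4(2D))=5.
\end{equation}

For any $y_1,y_2\in X$, the divisor $G=D+y_1+y_2$ contains no fiber of $\pi$. Hence $B=\pi_*\cO_X(G)/\cO_{\PP^1}$ is a vector bundle. By \eqref{double} we have $h^0(B(4))\leq2$. So all summands of $B$ have degree at most $-3$, and $h^0(B(2))=0$. Thus $h^0(A(y_1+y_2))=h^0(A)=3$. Therefore $D$ is the base divisor of $|A|$, and $|H|$ embeds $X$ in $\PP^r$ with $r=g-7-b$ and degree $d=2g-10-b$.

Let $\cD$ be the closure of the resulting family, and put $n=\dim\PGL_{r+1}$. Then
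\[
\dim\cD=2g+3+b+n,\qquad\lambda_{d,g,r}=g+15+3b+n.
\]
The kernel of $H^0(\cO(2))\otimes\cO_{\PP^1}\to J^1(\cO(2))$ is $\cO(-2)$. Hence $\ker\mu=H^0(K_X\otimes F^{-4}(-D))$, which has dimension $g-12-b$, and \eqref{tangent} gives $h^0(N_X)=\dim\cD+b$. On this kernel $\nu_{x_i}$ is a non-zero multiple of evaluation at $x_i$. These evaluations are independent by \eqref{double}, so Proposition \ref{criterion} applies.
\end{proof}

Taking $g=2b+12$, we obtain for every $r\geq6$ a component of $\cI_{3r-1,\,2r+2,\,r}$ that has the expected dimension and multiplicity $2^{r-5}$.

\begin{thebibliography}{Mum62}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves, Vol. II}, Springer, 2011.

\bibitem[AH81]{AH81} E. Arbarello, J. Harris, \emph{Canonical curves and quadrics of rank 4}, Compositio Math. 43 (1981).

\bibitem[Bal89]{Bal89} E. Ballico, \emph{A remark on linear series on general $k$-gonal curves}, Boll. Un. Mat. Ital. A (7) 3 (1989).

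\bibitem[CIK17]{CIK17} Y. Choi, H. Iliev, S. Kim, \emph{Reducibility of the Hilbert scheme of smooth curves and families of double covers}, Taiwanese J. Math. 21 (2017).

\bibitem[CIK21]{CIK21} Y. Choi, H. Iliev, S. Kim, \emph{Components of the Hilbert scheme of smooth projective curves using ruled surfaces}, arXiv:1807.05137.

\bibitem[CIK22]{CIK22} Y. Choi, H. Iliev, S. Kim, \emph{Components of the Hilbert scheme of smooth projective curves using ruled surfaces II: existence of non-reduced components}, arXiv:2208.12470.

\bibitem[CIK23]{CIK23} Y. Choi, H. Iliev, S. Kim, \emph{Non-reduced components of the Hilbert scheme of curves using triple covers}, arXiv:2302.08707.

\bibitem[CIK25]{CIK25} Y. Choi, H. Iliev, S. Kim, \emph{On the Tschirnhausen module of coverings of curves on decomposable ruled surfaces and applications}, arXiv:2507.11304.

\bibitem[CLM96]{CLM96} C. Ciliberto, A. Lopez, R. Miranda, \emph{Remarks on the obstructedness of cones over curves of low genus}, arXiv:alg-geom/9501002.

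\bibitem[HH85]{HH85} R. Hartshorne, A. Hirschowitz, \emph{Smoothing algebraic space curves}, Lecture Notes in Math. 1124, Springer, 1985.

\bibitem[Kee94]{Kee94} C. Keem, \emph{Reducible Hilbert scheme of smooth curves with positive Brill--Noether number}, Proc. Amer. Math. Soc. 122 (1994), 349--354.

\bibitem[LV23]{LV23} E. Larson, I. Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi 11 (2023); arXiv:2201.09445.

\bibitem[MN09]{MN09} S. Mukai, H. Nasu, \emph{Obstructions to deforming curves on a $3$-fold, I}, J. Algebraic Geom. 18 (2009), 691--709.

\bibitem[Mum62]{Mum62} D. Mumford, \emph{Further pathologies in algebraic geometry}, Amer. J. Math. 84 (1962), 642--648.

\bibitem[Nas06]{Nas06} H. Nasu, \emph{Obstructions to deforming space curves and non-reduced components of the Hilbert scheme}, Publ. Res. Inst. Math. Sci. 42 (2006), 117--141.

\bibitem[Nas26]{Nas26} H. Nasu, \emph{Obstructions to deforming space curves lying on a complete intersection of quadrics}, arXiv:2610.30962.

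\bibitem[Ste89]{Ste89} J. Stevens, \emph{On the number of points determining a canonical curve}, Indag. Math. 51 (1989).

\end{thebibliography}

\medskip
\noindent\textbf{Correction to the opening of Step III.} Its second sentence should read: ``We prove that $\dim\cW\geq g+19>2g-4$ for $\gamma=4$ and $g\in\{21,22\}$, and that $\dim\cW\geq g+20=45>2g-6$ for $\gamma=6$ and $g=25$.'' These are the bounds established in that step.

\end{document}
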